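# The local-global principle for parametrized (∞,n)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heine proved that an ∞-category over a base $A$ is the same as its family of fibers together with a locally cartesian fibration gluing their presheaf categories. He expected an analogue for (∞,n)-categories using enriched presheaves. We settle this question for all $1\le n\le\infty$, and for enrichment in any presentable cartesian closed ∞-category. The principle holds over $A$ exactly when every identity $1\to A(a,a)$ is exponentiable. For (∞,n)-categories we turn this into an elementary condition on cells, which fails for some bases whenever $n\ge2$. After enlarging the coefficients of the presheaves, we obtain a local-global principle over every (∞,n)-category.

## 1. Introduction

"Category" means (∞,1)-category, $\mathcal S$ is the category of spaces, and $\iota A$ is the space of objects of $A$.

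### 1.1 Known results

Heine [He1, Theorem 4.1] proved that for every small category $A$ there is a pullback square

$$
\begin{array}{ccc}
\mathrm{Cat}_{/A}&\longrightarrow&\mathrm{LoCART}^L_A\\
\downarrow&&\downarrow\\
\mathrm{Fun}(\iota A,\mathrm{Cat})&\xrightarrow{\ \mathcal P\ }&\mathrm{Fun}(\iota A,\mathrm{Pr}^L).
\end{array}
$$

The vertical functors take fibers. The upper right corner consists of the locally cartesian fibrations with presentable fibers and colimit-preserving transport. The top functor is fiberwise cocompletion, which is also constructed by Lurie [Ke, Tags 05K8, 05L3]. Blom [Bl] and Heine prove a related classification of functors by normal lax functors, extending a theorem of Bénabou.

These results concern (∞,1)-categories. In [He1, Remark 4.3], Heine expects his theorem to extend to (∞,n)-categories for $1\le n\le\infty$, using parametrized enriched presheaves and "appropriate notions of locally cartesian fibrations". There is now an extensive theory of cartesian fibrations in higher dimensions [Nu, Lo, AHM, GHe]. To my knowledge, no local-global principle for arbitrary functors was known for any $n\ge2$.

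### 1.2 Gluing fibrations

Let $\mathcal V$ be a presentable cartesian closed category. Write $\mathrm{Cat}(\mathcal V)$ for the category of small $\mathcal V$-categories in the sense of [GHa], always taken Rezk-complete. Write $\mathcal P(C)=\underline{\mathrm{Fun}}(C^{op},\mathcal V)$ for enriched presheaves.

For $\mathcal V$-categories, the words *(co)limit*, *(co)complete* and *(co)continuous* refer to small weighted (co)limits. A $\mathcal V$-category is *presentable* if it is cocomplete and its underlying category is presentable. These and the cocontinuous functors form a category $\mathrm{Pr}(\mathcal V)$.

Our main example is $\mathcal V=\mathrm{Cat}_{n-1}$, for which $\mathrm{Cat}(\mathcal V)=\mathrm{Cat}_n$ is the category of (∞,n)-categories. For $n=\infty$ we take the limit along the core functors and set $\infty-1=\infty$; see [Go].

Fix a small $\mathcal V$-category $A$. A functor $q:D\to A$ has fibers $D_a=D\times_A\{a\}$ and relative hom functors

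$$
h:D_a^{op}\times D_b\to\mathcal V_{/A(a,b)},\qquad h(d,d')=\big(D(d,d')\to A(a,b)\big).
$$

Writing $e_a:1\to A(a,a)$ for the identity of $a$, we have $D_a(d,d')=e_a^*h(d,d')$.

**Definition 1.1.** The functor $q$ is a *gluing fibration* if the following hold.

* **(G1)** Its fibers are presentable.
* **(G2)** Universal lifts exist: for every $\sigma:T\to A(a,b)$ in $\mathcal V$ and every $d'\in D_b$, the presheaf of lifts $d\mapsto\mathcal V_{/A(a,b)}(\sigma,h(d,d'))$ is represented by an object $\sigma^*d'\in D_a$.
* **(G3)** Transport is cocontinuous: for all $a,b$, the functor $d'\mapsto h(-,d')$ is cocontinuous from $D_b$ to the enriched category of continuous functors $D_a^{op}\to\mathcal V_{/A(a,b)}$.

Let $\mathrm{Loc}_A(\mathcal V)$ be the category of gluing fibrations and fiberwise cocontinuous functors over $A$.

Lemma 2.2 shows that (G3) makes sense. It also shows that for (∞,n)-categories it suffices to impose (G2) on the cells $\sigma$ of $A$.

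Suppose $\mathcal V=\mathrm{Cat}_{n-1}$ and $A$ is an (∞,1)-category. Then $\mathcal V_{/A(a,b)}\simeq\mathrm{Fun}(A(a,b),\mathcal V)$. So (G2) says that morphisms $f$ of $A$ have locally cartesian lifts, and (G3) says that each $f^*$ is cocontinuous. In particular, $\mathrm{Loc}_A(\mathcal S)=\mathrm{LoCART}^L_A$.

Over higher bases, Definition 1.1 differs from the notion of locally cartesian fibration in [GHe], which asks for a cartesian fibration over each cell $\mathbb D_k\to A$. That notion is too restrictive here. The functor $\partial\mathbb D_2\to\mathbb D_2$ has no fully faithful embedding into such a fibration, because its hom functor $\{0\}\sqcup\{1\}\to[1]$ is neither a cartesian nor a cocartesian fibration.

### 1.3 New results

Put

$$
\mathrm{Glue}_A=\mathrm{Fun}(\iota A,\mathrm{Cat}(\mathcal V))\times_{\mathrm{Fun}(\iota A,\mathrm{Pr}(\mathcal V))}\mathrm{Loc}_A(\mathcal V).
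$$

An object consists of a family $(K_a)$, a gluing fibration $D$, and natural equivalences $\mathcal P(K_a)\simeq D_a$. Taking the full subcategory of $D$ on the representables gives a functor $\gamma:\mathrm{Glue}_A\to\mathrm{Cat}(\mathcal V)_{/A}$.

Call $C\in\mathrm{Cat}(\mathcal V)_{/A}$ *admissible* if, for all $a\in A$ and $x\in C_a$, the functor $e_a^*$ preserves every weighted colimit of the diagram $h(x,-):C_a\to\mathcal V_{/A(a,a)}$.

**Theorem A.** (1) For every $A$, the functor $\gamma$ is fully faithful. Its essential image consists of the admissible objects.

(2) The following are equivalent.

* (a) The functor $\gamma$ is an equivalence, so that there is a pullback square
$$
\begin{array}{ccc}
\mathrm{Cat}(\mathcal V)_{/A}&\xrightarrow{\ \mathcal P^A\ }&\mathrm{Loc}_A(\mathcal V)\\
\downarrow&&\downarrow\\
\mathrm{Fun}(\iota A,\mathrm{Cat}(\mathcal V))&\xrightarrow{\ \mathcal P\ }&\mathrm{Fun}(\iota A,\mathrm{Pr}(\mathcal V)).
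\end{array}
$$
* (b) For every small $C\to A$ there is a functor $C\to D$ over $A$ which on each fiber is equivalent to the Yoneda embedding $C_a\to\mathcal P(C_a)$.
* (c) Every $e_a:1\to A(a,a)$ is exponentiable, meaning that $e_a^*:\mathcal V_{/A(a,a)}\to\mathcal V$ has a right adjoint.

Condition (b) imposes no fibration condition on $D$. So when (c) fails, parametrized enriched presheaves need not exist, whatever notion of fibration one chooses.

**Theorem B.** Let $1\le n\le\infty$ and $\mathcal V=\mathrm{Cat}_{n-1}$. The conditions of Theorem A(2) hold for an (∞,n)-category $A$ if and only if:

> **(R)** For every $a\in A$ and every integer $2\le k\le n$, each $k$-cell whose source is the identity $(k-1)$-cell of $a$, and which has a left inverse, is invertible.

Condition (R) holds whenever all $A(a,a)$ are spaces. This includes all (∞,1)-categories and all objects of Joyal's category $\Theta$. For every $n\ge2$ it fails for the one-object 2-category $B(\mathrm{Fin},\times)$; see Example 4.3.

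The obstruction disappears after a change of coefficients. Choose a small dense full subcategory $\mathcal T\subset\mathcal V$ containing $1$, and embed $\mathcal V$ in $\mathcal W=\mathrm{Fun}(\mathcal T^{op},\mathcal S)$. An object $d$ of a cocomplete $\mathcal W$-category $M$ is *atomic* if $M(d,-)$ is cocontinuous. Let $\mathrm{Loc}_A(\mathcal W,\mathcal V)\subset\mathrm{Loc}_A(\mathcal W)$ be the full subcategory of those $D$ for which $D(d,d')\in\mathcal V$ whenever $d$ and $d'$ are atomic in their fibers.

**Theorem C.** For **every** small $\mathcal V$-category $A$ there is a pullback square

$$
\begin{array}{ccc}
\mathrm{Cat}(\mathcal V)_{/A}&\longrightarrow&\mathrm{Loc}_A(\mathcal W,\mathcal V)\\
\downarrow&&\downarrow\\
\mathrm{Fun}(\iota A,\mathrm{Cat}(\mathcal V))&\xrightarrow{\ \mathcal P_{\mathcal W}\ }&\mathrm{Fun}(\iota A,\mathrm{Pr}(\mathcal W)).
\end{array}
$$

With $\mathcal V=\mathrm{Cat}_{n-1}$ and $\mathcal T=\Theta_{n-1}$, this is a local-global principle for all functors of (∞,n)-categories, for all $1\le n\le\infty$. For $n=1$ we have $\mathcal W=\mathcal V=\mathcal S$, and we recover Heine's theorem. The squares in Theorems A and C are also pullbacks on categories of functors and natural transformations (Remark 4.4).

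**Sources of the methods.** The construction in §3 is an enriched form of Heine's presheaves on the enveloping fibration. Working with homs in the slices $\mathcal V_{/A(a,b)}$ follows Fujii and Lack [FL]. Testing exponentiability in a presheaf category is a method used in [Lo, BLR]. The last step of §5 is a direct variant of Loubaton's theorem on discrete Conduché functors [Lo, Theorem 2.2.2.10].

## 2. Preliminaries

We use the following standard facts of enriched category theory [GHa, Hi1, Hi2, He2, He3, He4]. We write $\mathrm{Fun}$ for the underlying category of $\underline{\mathrm{Fun}}$. Weighted colimits and limits are written $w\star f$ and $\{w,f\}$.

**(E1)** The category $\mathrm{Cat}(\mathcal V)$ is cartesian closed. Its limits are computed on spaces of objects and on hom objects. A fully faithful functor is a monomorphism and an equivalence onto a full subcategory. In the arrow category $M^{[1]}$, the hom object from $x\to y$ to $x'\to y'$ is $M(x,x')\times_{M(x,y')}M(y,y')$.

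**(E2)** There is a natural equivalence $\mathcal P(K)(yx,F)\simeq F(x)$. Limits and colimits in functor categories with (co)complete target are pointwise. Colimits are built from tensors and conical colimits. For small $K$, the category $\mathcal P(K)$ is presentable, and $F\simeq F\star y$ for each presheaf $F$. For cocomplete $M$, restriction along $y$ is an enriched equivalence from cocontinuous functors $\mathcal P(K)\to M$ to all functors $K\to M$.

**(E3)** For $j:C\to X$ with $C$ small, restriction of presheaves has a right adjoint given by $(j_*H)(\xi)=\mathcal P(C)(X(j-,\xi),H)$. If $j$ is fully faithful, the counit is invertible.

**(E4)** A presheaf on a presentable $\mathcal V$-category is representable if and only if it is continuous.

For functor categories with large source we pass to a larger universe. We use the usual Ind-enlargement of $\mathcal V$, into which $\mathcal V$ embeds preserving small limits, small colimits and internal homs. "(Co)continuous" still refers to small (co)limits.

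The slice $M_{/m}$ is the fiber over $m$ of the target functor $M^{[1]}\to M$. Thus $M_{/m}(x,x')=M(x,x')\times_{M(x,m)}1$.

**Lemma 2.1.**

(a) If $M$ is cocomplete, so is $M_{/m}$. The functor $M_{/m}\to M$ preserves and reflects colimits.

(b) If $M$ is complete, so is $M_{/m}$. The $w$-weighted limit of $f$ in the slice is $m\times_{\{w,m\}}\{w,f\}$, computed in $M$, where $m\to\{w,m\}$ is the diagonal.

(c) Let $S\to S'$ be a map of continuous functors $M\to\mathcal V$, and let $E\to S'$ be a map from a constant functor. Then $x\mapsto E\times_{S'x}Sx$ is a continuous functor $M\to\mathcal V_{/E}$.

(d) If $e:1\to E$ is exponentiable, the $\mathcal V$-functor $e^*:\mathcal V_{/E}\to\mathcal V$ is cocontinuous.

*Proof.* Weighted limits commute with pullbacks, and $\{w,1\}=1$.

(a) The structure maps of $f$ give a point of $\{w,M(f-,m)\}=M(w\star f,m)$. With this structure map,
$$M_{/m}(w\star f,x)=\{w,M(f-,x)\}\times_{\{w,M(f-,m)\}}1=\{w,M_{/m}(f-,x)\}.$$
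The forgetful functor is conservative, so it also reflects colimits.

(b) Applying $M_{/m}(x,-)$ to the proposed limit gives
$$1\times_{\{w,M(x,m)\}}\{w,M(x,f-)\}=\{w,M_{/m}(x,f-)\}.$$

(c) Let $x=\{w,f\}$. By (b), the limit of $E\times_{S'f}Sf$ in $\mathcal V_{/E}$ is
$$E\times_{\{w,E\}}\big(\{w,E\}\times_{\{w,S'f\}}\{w,Sf\}\big)=E\times_{S'x}Sx.$$

(d) The functor $e^*$ preserves conical colimits by assumption. It preserves tensors because $(T\times X)\times_E1=T\times(X\times_E1)$. ∎

**Lemma 2.2.** Let $D\to A$ satisfy (G1).

(a) Condition (G2) holds if and only if every $h(-,d'):D_a^{op}\to\mathcal V_{/A(a,b)}$ is continuous. It suffices to check (G2) for $T$ in a set generating $\mathcal V$ under colimits.

(b) Suppose (G2) holds and $D_a=\mathcal P(K_a)$ for all $a$. Then (G3) holds if and only if $h(yx,-):D_b\to\mathcal V_{/A(a,b)}$ is cocontinuous for all $a,b$ and all $x\in K_a$.

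*Proof.* (a) The functors $\mathcal V_{/A(a,b)}(\sigma,-)$ are continuous. They are jointly conservative already for $T$ in a generating set. Now apply (E4).

(b) By the dual of (E2), restriction identifies the target of the transport functor with $\underline{\mathrm{Fun}}(K_a^{op},\mathcal V_{/A(a,b)})$. Colimits there are pointwise. ∎

Call $D\to A$ *relatively cocomplete* if its fibers are cocomplete and every $h(-,d')$ is continuous. Gluing fibrations are relatively cocomplete by Lemma 2.2(a).

## 3. Fiberwise cocompletion over an arbitrary base

Let $p:C\to A$ be a functor with $C$ small. Define $N:A\to\mathcal P(C)$ by $Na=A(p-,a)$, and put

$$Q(C)=\mathcal P(C)^{[1]}\times_{\mathcal P(C)}A,$$

using the target functor. An object $\xi$ over $a$ is a map of presheaves $F_\xi\to Na$, so $Q(C)_a=\mathcal P(C)_{/Na}$. For $\xi$ over $a$ and $\xi'$ over $b$, (E1) gives

$$Q(C)(\xi,\xi')=A(a,b)\times_{\mathcal P(C)(F_\xi,Nb)}\mathcal P(C)(F_\xi,F_{\xi'}).\tag{1}$$

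The transformation $y\to Np$ defines a functor $j:C\to Q(C)$ over $A$.

**Lemma 3.1.**

(a) The functor $Q(C)\to A$ is relatively cocomplete.

(b) There is a natural equivalence $Q(C)(jx,\xi')\simeq F_{\xi'}(x)$. The functor $j$ is fully faithful. For $x\in C_a$, the functor $h(jx,-):Q(C)_b\to\mathcal V_{/A(a,b)}$ is cocontinuous.

*Proof.* (a) The fibers are cocomplete by Lemma 2.1(a), and $\xi\mapsto F_\xi$ is cocontinuous on each of them. Apply Lemma 2.1(c) to (1).

(b) For $\xi=jx$, the map $A(px,b)\to\mathcal P(C)(yx,Nb)\simeq A(px,b)$ in (1) is composition with $\mathrm{id}_{px}$. It is therefore an equivalence. So the forgetful functor $\xi\mapsto F_\xi$ induces an equivalence
$$Q(C)(jx,\xi')\simeq\mathcal P(C)(yx,F_{\xi'})\simeq F_{\xi'}(x).$$
Taking $\xi'=jx'$ proves full faithfulness. Cocontinuity follows from Lemma 2.1(a), since evaluation at $x$ is cocontinuous. ∎

Let $\mathcal P^A(C)_a$ be the closure of $j(C_a)$ under colimits in $Q(C)_a$. These subcategories are invariant under transport along equivalences in $A$. They are therefore the fibers of a full subcategory $\mathcal P^A(C)\subset Q(C)$, which is relatively cocomplete.

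We will repeatedly use *generation*: a full subcategory of $\mathcal P^A(C)_a$ that contains $j(C_a)$ and is closed under colimits is the whole fiber.

**Theorem 3.2.** For every relatively cocomplete $q:D\to A$, restriction is an equivalence

$$\mathrm{Fun}^L_A(\mathcal P^A(C),D)\xrightarrow{\ \simeq\ }\mathrm{Fun}_A(C,D),$$

where $L$ denotes the fiberwise cocontinuous functors.

*Proof.* Write $\pi:X\to A$ for $\mathcal P^A(C)\to A$.

*Step 1: change of target.* Apply the construction $Q$, in a larger universe, to $D^{op}\to A^{op}$. By Lemma 3.1(b) we obtain a fully faithful functor $k:D^{op}\to R=Q(D^{op})$ over $A^{op}$, where

$$R_a=\underline{\mathrm{Fun}}(D,\mathcal V)_{/A(a,q-)},\qquad k(d)=\big(D(d,-)\to A(qd,q-)\big).$$

By Lemma 2.1(b), limits in $R_a$ are computed pointwise in the slices $\mathcal V_{/A(a,qd')}$. Since $D$ is relatively cocomplete, $k$ is fiberwise continuous.

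Hence $k(D_a^{op})$ is closed under limits in $R_a$. Also, $\Phi:X\to D$ is fiberwise cocontinuous if and only if $k\Phi^{op}$ is fiberwise continuous. By generation, a fiberwise continuous functor $X^{op}\to R$ lands in $D^{op}$ if and only if its restriction to $C^{op}$ does.

It therefore suffices to show that restriction is an equivalence from fiberwise continuous functors $X^{op}\to R$ over $A^{op}$ to all functors $C^{op}\to R$ over $A^{op}$.

*Step 2: relative Kan extension.* Put $Z(\xi,d)=A(\pi\xi,qd)$. By the definition of $R$, restriction on all functors over $A^{op}$ is

$$j^*:\mathrm{Fun}(X^{op}\times D,\mathcal V)_{/Z}\to\mathrm{Fun}(C^{op}\times D,\mathcal V)_{/j^*Z}.$$

It has the right adjoint $\rho H=Z\times_{j_*j^*Z}j_*H$. Here, by (E3) and Lemma 3.1(b),

$$(j_*H)(\xi,d)\simeq\mathcal P(C)(F_\xi,H(-,d)).$$

Since $j^*j_*\simeq\mathrm{id}$, the counit $j^*\rho\to\mathrm{id}$ is invertible. So $\rho$ is fully faithful.

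Fix $a$ and $d$. On $X_a^{op}$ the functor $Z(-,d)$ is constant, while $(j_*H)(-,d)$ and $(j_*j^*Z)(-,d)$ are continuous. By Lemma 2.1(c), $\rho H$ is fiberwise continuous as a functor $X^{op}\to R$.

Conversely, let $H':X^{op}\to R$ be fiberwise continuous. The unit $H'\to\rho j^*H'$ is a map of fiberwise continuous functors that is invertible on $C^{op}$. By generation it is invertible. So the essential image of $\rho$ consists exactly of the fiberwise continuous functors. ∎

## 4. Proof of Theorem A

Call $K\to M$ a *Yoneda embedding* if $K$ is small, $M$ is cocomplete, and the cocontinuous extension $\mathcal P(K)\to M$ is an equivalence. A *Yoneda pair* over $A$ is a fully faithful functor $i:C\to D$ over $A$ such that $C$ is small, $D$ is a gluing fibration, and each $i_a$ is a Yoneda embedding.

**Proposition 4.1.** The functor $j:C\to\mathcal P^A(C)$ is a Yoneda pair if and only if $C$ is admissible.

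*Proof.* Put $X=\mathcal P^A(C)$, and let $\lambda_a:\mathcal P(C_a)\to X_a$ be the cocontinuous extension of $j_a$. Thus $\lambda_aG=G\star j_a$. Consider

$$\mathcal P(C_a)(F,G)\to X_a(\lambda_aF,\lambda_aG).\tag{2}$$

Both sides send colimits in $F$ to limits. So $\lambda_a$ is fully faithful if and only if (2) is invertible for all $G$ and all representable $F=yx$. By Lemma 3.1(b), $h(jx,\lambda_aG)\simeq G\star h(x,-)$. Hence for $F=yx$ the map (2) is the comparison map

$$G\star e_a^*h(x,-)\to e_a^*\big(G\star h(x,-)\big).$$

So $C$ is admissible if and only if all $\lambda_a$ are fully faithful. This proves necessity.

If $\lambda_a$ is fully faithful, its image is closed under colimits, so it is an equivalence by generation. Then $X$ satisfies (G1). Conditions (G2) and (G3) follow from Lemmas 2.2 and 3.1. ∎

**Proposition 4.2.** For every Yoneda pair $i:C\to D$, the extension $\beta:\mathcal P^A(C)\to D$ given by Theorem 3.2 is an equivalence.

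*Proof.* Consider the natural map $h(\xi,\xi')\to h(\beta\xi,\beta\xi')$ in $\mathcal V_{/A(a,b)}$. It is invertible for $\xi=jx$ and $\xi'=jx'$, since $i$ and $j$ are fully faithful.

For $\xi=jx$, both sides are cocontinuous in $\xi'$, by Lemmas 3.1(b) and 2.2(b). By generation, the map is invertible for $\xi=jx$ and all $\xi'$.

For fixed $\xi'$, both sides send colimits in $\xi$ to limits, by relative cocompleteness. By generation again, the map is always invertible. Thus $\beta$ is fully faithful.

The image of $\beta_a$ is then closed under colimits and contains the representables of $D_a\simeq\mathcal P(C_a)$. So $\beta$ is essentially surjective. ∎

### Proof of part (1)

Let $\mathcal Y_A$ be the category of Yoneda pairs. Its morphisms are the commutative squares over $A$ whose component $D\to D'$ is fiberwise cocontinuous. Let $\mathcal Y$ be the analogous category of Yoneda embeddings. By (E2), the source functor $\mathcal Y\to\mathrm{Cat}(\mathcal V)$ is an equivalence, under which the target functor becomes $\mathcal P$. Taking fibers gives a functor

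$$\mathcal Y_A\to\mathrm{Fun}(\iota A,\mathcal Y)\times_{\mathrm{Fun}(\iota A,\mathrm{Pr}(\mathcal V))}\mathrm{Loc}_A(\mathcal V)\simeq\mathrm{Glue}_A.\tag{3}$$

We first show that (3) is an equivalence. Fully faithful functors are monomorphisms. So on each side a mapping space is a union of components of the space of morphisms $D\to D'$ in $\mathrm{Loc}_A(\mathcal V)$. On the left, the condition is that $C$ is carried into $C'$. On the right, it is that each $C_a$ is carried into $C'_a$. These conditions agree, so (3) is fully faithful.

An object on the right is a gluing fibration $D$ with a natural family of Yoneda embeddings $K_a\to D_a$. Let $C\subset D$ be the full subcategory spanned by their images. It is small. Suppose $d\in D_a$ is equivalent in $D$ to some $x\in K_{a'}$. The equivalence projects to a path in $\iota A$ that transports $x$ to $d$, so $d$ lies in $K_a$ by naturality. Thus $(C_a)$ and $(K_a)$ are the same subobject of $(D_a)$. Hence (3) is essentially surjective.

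The functor $\gamma$ is, formally, the inverse of (3) followed by the source functor $\mathcal Y_A\to\mathrm{Cat}(\mathcal V)_{/A}$. For Yoneda pairs $i$ and $i'$,

$$\mathrm{Map}(i,i')=\mathrm{Map}^L_A(D,D')\times_{\mathrm{Map}_A(C,D')}\mathrm{Map}_A(C,C').$$

By Proposition 4.2 and Theorem 3.2, $\mathrm{Map}^L_A(D,D')\to\mathrm{Map}_A(C,D')$ is an equivalence. So $\gamma$ is fully faithful. Propositions 4.1 and 4.2 identify its essential image with the admissible objects. ∎

### Proof of part (2)

If (c) holds, every $C$ is admissible by Lemma 2.1(d), which gives (a). If (a) holds, every $C$ is the source of a Yoneda pair, which gives (b).

Assume (b). Fix $a$, and put $E=A(a,a)$ and $e=e_a$. Fix a small colimit cone in the underlying category of $\mathcal V_{/E}$. By the adjoint functor theorem, it suffices to show that $e^*$ preserves it.

Apply $Q$ to the functor $a:1\to A$. The fiber of $Q(1)$ over $a$ is $\mathcal V_{/E}$. Let $x$ be the object $e:1\to E$ of this fiber. By (1), $h(x,-)$ is the identity functor of $\mathcal V_{/E}$.

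Let $C\subset Q(1)$ be the small full subcategory spanned by $x$ and the objects of the chosen cone. Then $C_a$ is a full subcategory of $\mathcal V_{/E}$ containing the cone.

Choose $g:C\to D$ as in (b), and identify $g_a$ with $y:C_a\to\mathcal P(C_a)$. Put

$$M=h(gx,-):\mathcal P(C_a)\to\mathcal V_{/E}.$$

The functor $g$ gives maps $\eta_T:T\simeq h(x,T)\to M(yT)$, natural in $T\in C_a$. Each $e^*\eta_T$ is invertible, because $g_a$ is fully faithful. Moreover $e^*M=\mathcal P(C_a)(yx,-)$ is evaluation at $x$. It therefore has a right adjoint $r$, with counit $\varepsilon$.

For $Z\in\mathcal V$, consider the following maps, natural in $T\in C_a$:

$$
\mathrm{Map}(yT,rZ)\xrightarrow{\ u\mapsto M(u)\circ\eta_T\ }\mathrm{Map}_{/E}(T,MrZ)\xrightarrow{\ v\mapsto\varepsilon\circ e^*v\ }\mathrm{Map}(e^*T,Z).
$$

The composite is the adjunction equivalence followed by precomposition with $e^*\eta_T$, so it is invertible. Thus, on $C_a$, the presheaf $\mathrm{Map}(e^*-,Z)$ is a retract of $\mathrm{Map}_{/E}(-,MrZ)$. The latter sends our cone to a limit cone, and hence so does the former. As $Z$ is arbitrary, $e^*$ preserves the colimit. ∎

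**Example 4.3.** Let $n\ge2$ and $A=B(\mathrm{Fin},\times)$. Here $E$ is the category of finite sets and $e$ is the singleton $\underline1$. Choose maps $\underline1\to\underline2\to\underline1$. They define categories over $E$:
$$T_0=\{\underline2\},\qquad T_1=\{\underline1\to\underline2\},\qquad T_2=\{\underline2\to\underline1\}.$$
Let $C\subset Q(1)$ be spanned by $x,T_0,T_1,T_2$, and let $G=yT_1\sqcup_{yT_0}yT_2\in\mathcal P(C_a)$. Then $G(x)=1\sqcup_\emptyset1$ is discrete with two objects.

A functor $C\to D$ as in (b) would give a functor $[2]=T_1\sqcup_{T_0}T_2\to D(x,G)$ over $E$. Its long edge lies over $\mathrm{id}_{\underline1}$. It would therefore be a morphism between the two objects of $D_a(x,G)=G(x)$, which is impossible.

**Remark 4.4.** For admissible $C$ and $C'$, the square

$$
\begin{array}{ccc}
\mathrm{Fun}_A(C,C')&\to&\mathrm{Fun}^L_A(\mathcal P^AC,\mathcal P^AC')\\
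\downarrow&&\downarrow\\
\lim_{a\in\iota A}\mathrm{Fun}(C_a,C'_a)&\to&\lim_{a\in\iota A}\mathrm{Fun}^L(\mathcal PC_a,\mathcal PC'_a)
\end{array}
$$

is a pullback of categories. Indeed, by Theorem 3.2 and (E2), both horizontal functors are fully faithful. In both cases the image consists of the functors that preserve representables in every fiber.

## 5. Proof of Theorem B

Let $0\le m\le\infty$, and let $e$ be an object of $E\in\mathrm{Cat}_m$. Put $\Omega^0E=E$ and $e_0=e$. Inductively, put $\Omega^{k+1}E=(\Omega^kE)(e_k,e_k)$ and $e_{k+1}=\mathrm{id}_{e_k}$. Theorem B is the case $m=n-1$, $E=A(a,a)$, $e=\mathrm{id}_a$ of the following result.

**Proposition 5.1.** The map $e:1\to E$ is exponentiable in $\mathrm{Cat}_m$ if and only if, for every integer $0\le k<m$, each left-invertible morphism of $\Omega^kE$ with source $e_k$ is invertible.

### The presentation of $\mathrm{Cat}_m$

We use Rezk's presentation [Re]. See [BSP, Ha] for its comparison with iterated enrichment, and [Lo] for $m=\infty$.

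For presheaves of spaces $X_1,\dots,X_r$ on $\Theta_{m-1}$, let $[r](X_1,\dots,X_r)$ be the presheaf on $\Theta_m$ given by

$$[s](\tau_1,\dots,\tau_s)\longmapsto\coprod_{\delta:[s]\to[r]}\ \prod_{i=1}^s\ \prod_{\delta(i-1)<l\le\delta(i)}X_l(\tau_i).\tag{4}$$

Put $\Sigma X=[1](X)$. By (4), $\Sigma$ preserves pullbacks. As a functor to presheaves under $\Sigma\emptyset=1\sqcup1$, it is left adjoint to taking the hom object.

The category $\mathrm{Cat}_m$ consists of the presheaves that are local for the *generators* $\Sigma^kw$, $0\le k<m$. Here $w$ is either the map $J\to1$ from the nerve of the walking isomorphism, or a map

$$\Sigma X_1\vee\dots\vee\Sigma X_r\to[r](X_1,\dots,X_r)\tag{5}$$

with all $X_l$ representable. Each generator has representable target. We need three consequences.

**(i) $\Sigma$ preserves local equivalences.** It sends generators to generators, and it preserves colimits as a functor to presheaves under $\Sigma\emptyset$.

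**(ii) The map (5) is a local equivalence for arbitrary $X_l$.** This is due to Rezk; here is the argument. Each $X_l$ occurs at most once in each summand of (4). So both sides of (5) preserve weakly contractible colimits in each variable. Every presheaf is such a colimit of representables and $\emptyset$. If some $X_l=\emptyset$, then (5) is a disjoint union of two shorter maps of the same form. This reduces the claim to generators.

**(iii) A map $p:Y\to E$ in $\mathrm{Cat}_m$ is exponentiable if pullback along $p$ sends every generator over $E$ to a local equivalence.** On presheaves, $p^*$ has a right adjoint $p_*$. A presheaf over the local object $E$ is local if and only if it is local, in the slice, for the generators over $E$. By adjunction $p_*$ preserves local objects, so the adjunction restricts to $\mathrm{Cat}_m$.

### Necessity

Suppose $s:e_k\to f$ and $r:f\to e_k$ are morphisms of $\Omega^kE$ with $rs\simeq\mathrm{id}$, and $s$ is not invertible. Then $r$ is not invertible either. They define a map $\Sigma^k[2]\to E$ whose restriction to $\Sigma^k\{0<2\}$ is constant at $e$. In $\mathrm{Cat}_m$ we have

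$$\Sigma^k[2]=\Sigma^k\{0<1\}\sqcup_{\Sigma^k\{1\}}\Sigma^k\{1<2\}.$$

Since $s$ and $r$ are not invertible, the pullbacks along $e$ of the three pieces all map into the subobject $\Sigma^k(\{0\}\sqcup\{1\}\sqcup\{2\})$ of $\Sigma^k[2]$. Hence so does their pushout. But the cell $\Sigma^k\{0<2\}$ lifts to $\Sigma^k[2]\times_E1$ and does not lie in this subobject. So $e^*$ does not preserve the pushout.

### Sufficiency

Let $B$ be the component of $e$ in $\iota E$, regarded as a constant presheaf. The completeness and Segal conditions imply that $B\to E$ is a monomorphism of presheaves. It suffices to show that $1\to B$ and $B\to E$ are both exponentiable.

*Step 1: the map $1\to B$.* A map from a representable to $B$ is constant. So the pullback of a generator over $B$ is the product of that generator with the space $\Omega B$. This is a colimit of copies of the generator, hence a local equivalence. Apply (iii).

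*Step 2: factors of trivial cells.* Fix $k<m$, and put $E'=\Omega^kE$ and $B'=\Omega^kB$. Then $B'$ is a union of components of $\iota E'$.

Each object of $B'$ is equivalent to the image of $e_k$ under an autoequivalence of $E'$. For $k=0$ this holds because $B$ is connected. For $k\ge1$ the object is an invertible endomorphism of $e_{k-1}$, and we compose with it. So, by hypothesis, every left-invertible morphism of $E'$ with source in $B'$ is invertible.

Call a cell of $E'(x,y)$ *trivial* if it lies in $B'$. This means that $x,y\in B'$ and that the cell is equivalent to an iterated identity of an invertible morphism $x\to y$.

**Claim.** Let $u$ be an $l$-cell of $E'(x,y)$ and $v$ an $l$-cell of $E'(y,z)$. If their composite $v\cdot u$ is trivial, then so are $u$ and $v$.

We use induction on $l$. For $l=0$, the morphism $u$ is left-invertible and $x\in B'$. So $u$ is invertible, $y\in B'$, and $v$ is invertible.

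For $l\ge1$, the $(l-1)$-dimensional sources $u^-,v^-$ and targets $u^+,v^+$ are trivial by induction. Writing $\circ$ for composition along $(l-1)$-cells, the interchange law gives

$$v\cdot u\simeq(v\cdot u^+)\circ(v^-\cdot u)\simeq(v^+\cdot u)\circ(v\cdot u^-).$$

Since $v\cdot u$ is invertible, $v^-\cdot u$ has a left inverse and $v^+\cdot u$ has a right inverse. Whiskering with a trivial cell is composition with an invertible morphism, so it is an equivalence of hom objects. Hence $u$ has both a left and a right inverse. By completeness, $u$ is equivalent to the identity of $u^-$, so it is trivial. The argument for $v$ is symmetric. This proves the claim.

*Step 3: the map $B\to E$.* We apply (iii). Take a generator $\Sigma^kw$, where $w$ has target $\theta$, and a map $\varphi:\Sigma^k\theta\to E$. Put $S=\varphi^{-1}(B)$, a local subpresheaf of $\Sigma^k\theta$. We must show that the pullback of $\Sigma^kw$ to $S$ is a local equivalence.

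A local subpresheaf of a suspension either misses one of the two objects, or is the suspension of its hom object. By induction on $k$, either $S\subset\Sigma^k\emptyset$, or $S=\Sigma^kS'$ for a nonempty local subpresheaf $S'\subset\theta$. In the first case the pullback of $\Sigma^kw$ is invertible, because $\Sigma$ preserves pullbacks.

In the second case, it suffices by (i) to show that the pullback of $w$ to $S'$ is a local equivalence. If $w$ is $J\to1$, then $S'=1$ and we are done. So let $w$ be (5), with $\theta=[r](\theta_1,\dots,\theta_r)$.

An object of $S'$ is a $k$-cell of $S$, and its image in $B$ is homotopic to the constant map at $e$. This identifies $\varphi|_{\Sigma^k\emptyset}$ with the constant map. By adjunction, $\varphi$ corresponds to a map $\varphi':\theta\to E'$. Since hom objects commute with pullbacks, $S'=\varphi'^{-1}(B')$.

Let $I\subset[r]$ be the set of objects of $S'$. Suppose that $i<l<i'$, that $i,i'\in I$, and that $S'(i,i')$ is nonempty. The claim shows that $l\in I$ and that $S'(i,i')\subset S'(i,l)\times S'(l,i')$. The reverse inclusion holds because $S'$ is closed under composition.

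Put $S_l=S'(l-1,l)$. It follows that

$$S'=\coprod_{[i,i']}[i'-i](S_{i+1},\dots,S_{i'}),$$

where $[i,i']$ runs over the maximal intervals of consecutive integers in $I$. The pullback of $w$ to $S'$ is the coproduct of the maps

$$\Sigma S_{i+1}\vee\dots\vee\Sigma S_{i'}\to[i'-i](S_{i+1},\dots,S_{i'}).$$

These are local equivalences by (ii). This proves Proposition 5.1 and Theorem B. ∎

## 6. Proof of Theorem C

Since $\mathcal T$ is dense, the restricted Yoneda functor $\mathcal V\to\mathcal W$ is a fully faithful right adjoint. So $\mathcal V$ is closed under limits and retracts in $\mathcal W$. Consequently $\mathrm{Cat}(\mathcal V)$ is the full subcategory of $\mathrm{Cat}(\mathcal W)$ consisting of the $\mathcal W$-categories with homs in $\mathcal V$. The inclusion preserves fibers and spaces of objects.

**Lemma 6.1.** Let $K$ be a small $\mathcal W$-category. Representables in $\mathcal P_{\mathcal W}(K)$ are atomic, and every atomic object is a retract of a representable.

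*Proof.* Representables are atomic because evaluation is cocontinuous.

Let $G$ be atomic. The functor $\Gamma=\mathrm{Map}_{\mathcal W}(1,-)$ is evaluation at $1\in\mathcal T$, so it preserves colimits and products. Hence $\mathrm{Map}(G,-)$ preserves conical colimits, and

$$\mathrm{Map}(G,w\otimes F)\simeq\Gamma(w)\times\mathrm{Map}(G,F).$$

So every map from $G$ to a conical colimit factors through a term of the diagram. Likewise, every map $G\to w\otimes F$ factors through $F$.

Consider the class of those $F$ such that every map $G\to F$ factors through a representable. It contains the representables and is closed under tensors and conical colimits. By (E2) it contains $G$. Applying this to $\mathrm{id}_G$ proves the lemma. ∎

Colimits in the presheaf category $\mathcal W$ are stable under pullback. So $A$, regarded as a $\mathcal W$-category, satisfies condition (c) of Theorem A. Therefore

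$$\mathrm{Cat}(\mathcal W)_{/A}\simeq\mathrm{Fun}(\iota A,\mathrm{Cat}(\mathcal W))\times_{\mathrm{Fun}(\iota A,\mathrm{Pr}(\mathcal W))}\mathrm{Loc}_A(\mathcal W).$$

Under this equivalence, the fiber product in Theorem C is the full subcategory of those $C$ such that:

1. every fiber $C_a$ is a $\mathcal V$-category;
2. $\mathcal P^A_{\mathcal W}(C)$ lies in $\mathrm{Loc}_A(\mathcal W,\mathcal V)$.

By Lemma 6.1, the hom objects between fiberwise atomic objects of $\mathcal P^A_{\mathcal W}(C)$ include all $C(x,x')$, and each of them is a retract of some $C(x,x')$. So condition 2 holds if and only if $C$ is a $\mathcal V$-category, and in that case condition 1 holds as well. The fiber product is therefore $\mathrm{Cat}(\mathcal V)_{/A}$. The statement on functor categories is Remark 4.4 applied to $\mathcal W$. ∎
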